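\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sset}{\subseteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Large automorphism groups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Valette's conjecture that the automorphism group of an
infinite, finitely generated Coxeter group $W$ virtually maps onto an
infinite Coxeter group.  In fact $\Aut W$ is large unless $W$ is
virtually abelian.  We also prove that $\Out W$ is always either large
or virtually abelian, and we determine when it is large and when it is
finite.
\end{abstract}
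\maketitle

\noindent
Margulis and Vinberg \cite{MV}, and independently Gonciulea, proved
that a finitely generated Coxeter group $W$ is either virtually abelian
or \emph{large}: some subgroup of finite index maps onto a nonabelian
free group.  Largeness need not pass to automorphism groups, since
$\Aut F_n$ has Kazhdan's property (T) for large $n$ \cite{KKN}.
Nevertheless, Valette conjectured in 2020 that whenever $W$ is
infinite, a finite-index subgroup of $\Aut W$ maps onto an infinite
Coxeter group.  The conjecture is recorded by Varghese
\cite[Conj.~1.1]{Varghese}, along with the weaker one that $\Aut W$
never has property (T).  Genevois and Varghese \cite{GV} treated the
right-angled case.  Varghese treated even Coxeter groups, free
products, groups with $\Out W$ finite, and groups with a suitable
retraction onto a parabolic subgroup.  Odd labels usually rule out such
retractions.

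Our first result is that Valette's conjecture is true.  More strongly,
if $W$ is not virtually abelian then every group between $\Inn W$ and
$\Aut W$ is large (corollary~\ref{cor-Valette}).

Our second result is that $\Out W$ is either large or virtually abelian
(theorem~\ref{thm-Out}).  Sale and Susse \cite{SS} proved this for
right-angled groups.  We also give criteria for $\Out W$ to be large
and to be finite, which in examples are quick to apply.

The method resembles that in Allcock's account \cite{Allcock} of Brink's
theorem \cite{Brink} on reflection centralizers, which develops an idea
of Alekseevski, Michor and Neretin \cite{AMN}.  There one maps the
fixed set of a reflection into the fundamental domain, and recovers the
centralizer from the covering that results.  We do the same for a
parabolic subgroup over which $W$ splits, using its fixed set in a
Bass--Serre tree.  This displays its normalizer, modulo the subgroup
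itself, as a free product whose factors are respected by automorphisms.
Killing factors of this free product is our substitute for retractions
of $W$.

We rely on the work of Mihalik and Tschantz \cite{MT} on splittings of
Coxeter groups, and on ideas from JSJ theory \cite{GL-JSJ,GL-cyl}.  In
this we overlap with Fioravanti's recent proof of the twist conjecture
\cite{Fioravanti}, which uses the same tools to find subgroups that
remain parabolic under changes of generators.  He deduces that $\Aut W$
is finitely generated.  We will not need his results.

Section~\ref{sec-background} collects what we quote, and
section~\ref{sec-normalizer} describes the free product.
Section~\ref{sec-Aut} proves Valette's conjecture.  The next two
sections treat $\Out W$, and the last gives examples.

\section{Background and previous results}
\label{sec-background}

\noindent
Throughout, $(W,S)$ is a Coxeter system with $S$ finite; see
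\cite{Davis} for the general theory.  We write $\ad(g)$ for the map
$x\mapsto gxg^{-1}$.  A subset $J\sset S$ generates a subgroup $W_J$,
whose conjugates are called parabolic, and $J$ is spherical if $W_J$ is
finite.  We write $J^\infty$ for the union of the nonspherical
irreducible components of $J$, and $J^\perp$ for the set of elements of
$S-J$ commuting with all of $J$.

Let $\Gamma$ be the graph on $S$ in which $s,t$ are adjacent when $st$
has finite order.  The words ``clique'', ``connected'' and
``separate'', applied to subsets of $S$, refer to $\Gamma$, while
``irreducible'' refers as usual to the Coxeter diagram.  For
$\Omega\sset S$ we write $\partial\Omega$ for the set of vertices
outside $\Omega$ that have a neighbor in $\Omega$.

We use the following standard facts freely.  The center of $W$ is
finite, and trivial if $W$ is irreducible and infinite.  There are
finitely many conjugacy classes of finite subgroups.  A proper
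inclusion of parabolic subgroups increases rank.  Intersections of
parabolic subgroups are parabolic, so every subset of $W$ lies in a
smallest one, its parabolic closure.  Finally, $W_J$ is the stabilizer
of a vector in the dual of the geometric representation, which is
defined over a finitely generated ring.  So parabolic subgroups, and
hence their normalizers, are closed in the profinite topology of $W$.

Call $v\in S-J$ a \emph{cap} of $J$ if the irreducible component of
$J\cup\{v\}$ containing $v$ is spherical.  Then $v$ is adjacent to every
element of $J$, and is a cap of every subset of $J$.

\begin{theorem}[{\cite{Deodhar}, \cite{BH-normalizers}, \cite[\S3.1]{Krammer}}]
\label{thm-normalizers}
Let $J\sset S$ and $Q=J^\infty$.
\begin{enumerate}
\item $N_W(W_J)$ is a split extension of $W_J$, and contains
$W_J\,C_W(W_J)$ with finite index.
\item If $J$ has no cap then $N_W(W_J)=W_J$.
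\item $C_W(W_Q)=W_{Q^\perp}$ and $N_W(W_Q)=W_Q\times W_{Q^\perp}$.\qed
\end{enumerate}
\end{theorem}

So $C_W(W_J)$ is the centralizer in $W_{Q^\perp}$ of the finite group
$W_{J-Q}$.  It is finitely generated, since it acts properly and
cocompactly on the fixed set of that group in the Davis complex of
$W_{Q^\perp}$.  The map $C_W(W_J)\to N_W(W_J)/W_J$ has finite kernel
and finite-index image.  Its target is finitely generated and embeds in
$W$, so is residually finite.

Define $\Aut^0W$ as the group of automorphisms that agree on each
clique with some inner automorphism.

\begin{theorem}
\label{thm-quoted}
\leavevmode
\begin{enumerate}
\item {\rm(Mihalik--Tschantz \cite[Thm.~28]{MT})} $\Aut^0W$ has finite
index in $\Aut W$.
\item {\rm(Noskov--Vinberg \cite{NV})} Every subgroup of $W$ is large
or virtually abelian.\qed
\end{enumerate}
\end{theorem}

An element of $\Aut^0W$ sends each reflection to a conjugate, so it
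preserves each irreducible factor of $W$.  If it preserves $W_J$ then
it permutes the irreducible factors of $W_J$, so it preserves $W_Q$,
$W_{J-Q}$ and $W_{Q^\perp}$.

Groups will act on trees without inversions.  A \emph{tree
decomposition} is a finite tree $Y$ with a subset $S_y\sset S$ for each
vertex $y$, subject to two conditions.  First, for each $s\in S$ the
vertices $y$ with $s\in S_y$ span a nonempty subtree $Y_s$.  Second,
$Y_s$ meets $Y_t$ whenever $s,t$ are adjacent.  For an edge $e=yy'$ put
$S_e=S_y\cap S_{y'}$.  Then $W$ is the tree product of the $W_{S_y}$
along the $W_{S_e}$, and $Y$ is a fundamental domain in the Bass--Serre
tree \cite{Serre}.  In particular, if $D$ separates $s$ from $t$ then
$W$ has a splitting over $W_D$ in which $st$ is hyperbolic.

\begin{lemma}[\cite{MT}]
\label{lem-visual}
Suppose $W$ acts on a tree $T$.
\begin{enumerate}
\item There is a tree decomposition in which each $W_{S_y}$ fixes a
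vertex of $T$ and each $W_{S_e}$ fixes an edge of $T$.
\item If $W_J$ fixes no vertex, then two elements of $J$ are separated
by a set $D\sset S$ such that $W_D$ fixes an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s\in S$ has a nonempty fixed tree $T^s$, and those of adjacent
generators meet.  For (1), let $Y\sset T$ be a finite subtree meeting
every $T^s$ and every nonempty $T^s\cap T^t$, and let $S_y$ consist of
the generators fixing $y$.  For (2), Helly's theorem gives $s,t\in J$
with disjoint fixed trees.  Choose an edge between these trees and let
$D$ consist of the generators fixing it.
\end{proof}

The \emph{mirror} of a reflection is its fixed set in the Davis
complex.  Two mirrors meet just if the product of their reflections has
finite order.  We identify chambers with elements of $W$, and say that
$g$ \emph{borders} the mirror of $r$ if $g^{-1}rg\in S$.  When we say
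that a mirror separates another mirror from something, we require the
two mirrors to be disjoint.  A \emph{chain} is a sequence of disjoint
mirrors bounding nested half-spaces.  The parabolic closure of a set of
mirrors means that of their reflections.

For $M\sset S$, every chamber $g$ has a \emph{projection} to $W_M$: the
chamber in $W_M$ lying on the same side as $g$ of every mirror of
$W_M$.  If $g$ borders a mirror of $W_M$ then so does its projection.

\begin{theorem}
\label{thm-mirrors}
\leavevmode
\begin{enumerate}
\item {\rm(\cite{NR})} Sets of pairwise meeting mirrors have bounded
size.  So by Ramsey's theorem, any sufficiently large set of mirrors
separating two chambers contains a chain of prescribed length.
\item {\rm(\cite{BH-automatic,Fu})} For each $n$, all but finitely many
mirrors are separated from the chamber $1$ by at least $n$ mirrors.
\item {\rm(Grid lemma, \cite[Lemma~2.8]{CM})} There is a constant $c_0$
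with the following property.  Suppose two chains each have more than
$2c_0+1$ members, and every member of one meets every member of the
other.  Then either their parabolic closures are irreducible affine, or
else, after removing $c_0$ mirrors from each end of each chain, their
parabolic closures commute with each other.\qed
\end{enumerate}
\end{theorem}

\section{The normalizer of a separator}
\label{sec-normalizer}

\noindent
For $C\sset S$, a component $\Omega$ of $\Gamma-C$ is called
\emph{full} if $\partial\Omega=C$.  We call $C$ a \emph{minimal
separator} if there are at least two full components; we allow
$C=\emptyset$.  If $\Gamma$ is not complete, then a separating set of
least cardinality is an example.  Every cap of $C$ lies in a full
component.

Fix a minimal separator $C$.  Call a $W$-tree \emph{admissible} if its
edge stabilizers are conjugate into $W_C$.  A \emph{block} is a
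subgroup of $W$ that is maximal among those fixing a vertex in every
admissible tree.  Automorphisms that preserve the conjugacy class of
$W_C$ clearly permute the blocks.

\begin{theorem}
\label{thm-free-product}
Let $C$ be a minimal separator and $N=N_W(W_C)$.
\begin{enumerate}
\item For each full component $\Omega$ there is a set $X_\Omega$ with
$C\subsetneq X_\Omega\sset C\cup\Omega$, which generates a block and
contains all the caps of $C$ that lie in $\Omega$.
\item The conjugacy class of $W_C$ has finite orbit under $\Aut W$.
\item The blocks containing $W_C$ form a finite number $n\geq2$ of
$N$-conjugacy classes.  There are representatives $P_1,\dots,P_n$,
including the $W_{X_\Omega}$, and subgroups $U_i\supseteq P_i$, such
that
$$
W=U_1*_{W_C}\cdots*_{W_C}U_n
\qquad\hbox{and}\qquad
N/W_C=B_1*\cdots*B_n,
$$
where $B_i=(N\cap P_i)/W_C$.
\end{enumerate}
\end{theorem}

\begin{remarks}
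(1) Some $B_i$ may be trivial.  We keep them in the list, because they
affect $\Out W$.  (2) If $C=\{s\}$ then $N/W_C=C_W(s)/\langle s\rangle$,
and each $B_i$ can be computed by the methods of \cite{Allcock}.
\end{remarks}

We first construct a tree whose vertices are the blocks.  In the
language of \cite{GL-JSJ} it is a JSJ tree.

\begin{lemma}
\label{lem-JSJ}
There is a tree decomposition $Y$ whose Bass--Serre tree $T$ is
admissible and has the blocks as its vertex stabilizers.  Each block
fixes only one vertex of $T$.  In particular, blocks are proper
parabolic subgroups and are their own normalizers.
\end{lemma}

\begin{proof}
Suppose $D\sset S$ and $W_D$ is conjugate into $W_C$.  Then no element
of $W_D$ is hyperbolic in a splitting over $W_C$, so $D$ meets at most
one component of $\Gamma-C$.  Therefore $D$ misses some full component,
and cannot separate two elements of $C$.  By lemma~\ref{lem-visual}(2),
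$W_C$ fixes a vertex in every admissible tree.  So does every subgroup
conjugate into it.

Start with the one-vertex tree decomposition and refine it as follows.
Suppose some $W_{S_y}$ fixes no vertex of some admissible tree.  By
lemma~\ref{lem-visual}(2) we can write $S=S'\cup S''$, where neither
part contains $S_y$, no edge joins $S'-S''$ to $S''-S'$, and
$W_{S'\cap S''}$ is conjugate into $W_C$.  By the previous paragraph,
$S_e$ lies in $S'$ or $S''$ for each edge $e$ at $y$.  So we may replace
$y$ by two adjacent vertices, carrying $S_y\cap S'$ and $S_y\cap S''$,
and attach each such $e$ to one whose set contains $S_e$.  The
Bass--Serre tree is still admissible.  Each step replaces a set by two
smaller ones, so the process stops.

Now contract edges $yy'$ with $S_y\sset S_{y'}$ until none remain.  Then
no vertex stabilizer of $T$ fixes an edge, so each fixes only its own
vertex.  Each fixes a vertex in every admissible tree, and any subgroup
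with that property fixes a vertex of $T$.  So the vertex stabilizers
are the blocks.  They are proper because $W$ splits over $W_C$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-free-product}]
(1) The subtrees $Y_c$ with $c\in C$ meet pairwise, since no $S_e$
separates two elements of $C$.  Each of them meets the subtree
$\bigcup_{x\in\Omega}Y_x$, because $\Omega$ is full.  By Helly's theorem
some $S_y$ contains $C$ and meets $\Omega$.  This $y$ is unique: an edge
$e$ between two such vertices would have $S_e\supsetneq C$, contrary to
admissibility.  Put $X_\Omega=S_y$.  As it generates a block, it meets
no other component of $\Gamma-C$.  If $v\in\Omega$ is a cap of $C$, then
by Helly's theorem $C\cup\{v\}$ lies in the set at some vertex, which
must be $y$.

(2) Let $\phi\in\Aut W$ and let $W$ act on $T$ through $\phi^{-1}$.
Apply lemma~\ref{lem-visual}(1) to this action, and let $T'$ be the
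Bass--Serre tree of the resulting decomposition.  Its edge stabilizers
are parabolic and conjugate into $\phi(W_C)$, and its vertex stabilizers
lie in $\phi$-images of blocks.  If $\Omega,\Omega'$ are distinct full
components, then $\phi(W_{X_\Omega})$ and $\phi(W_{X_{\Omega'}})$
therefore fix vertices of $T'$, but no common vertex.  So their
subgroup $\phi(W_C)$ fixes an edge.  The stabilizer of this edge lies
between $\phi(W_C)$ and a conjugate of $\phi(W_C)$.  Since $W_C$ is not
properly contained in a conjugate of itself, the stabilizer equals
$\phi(W_C)$.  Thus $\phi(W_C)$ is parabolic, and there are only finitely
many conjugacy classes of parabolic subgroups.

(3) This is the covering argument.  Let $T^C$ be the fixed tree of
$W_C$, whose vertices are the blocks containing $W_C$.  By
admissibility, each edge of $T^C$ has stabilizer exactly $W_C$.  So an
element of $W$ that carries one edge of $T^C$ to another lies in $N$.
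That is, the natural map
$$
T^C/N\longrightarrow T/W=Y
$$
is injective on edges.  Being an immersion of a connected graph into a
tree, it is an embedding.  So $T^C/N$ is a finite tree.

Lift it to a subtree $Y^C$ of $T^C$ containing $Y\cap T^C$, and extend
this to a lift $Y'\sset T$ of $T/W$.  Let $P_1,\dots,P_n$ be the
stabilizers of the vertices of $Y^C$; they include the $W_{X_\Omega}$.
Then $N$ and $W$ are the tree products of their vertex stabilizers over
$Y^C$ and $Y'$ respectively.  Remove from $Y'$ the edges of $Y^C$, and
let $U_i$ be the tree product over the piece that contains the vertex
of $P_i$.  Both formulas follow, because all the removed edges have the
same stabilizer $W_C$.
\end{proof}

\section{Free quotients of $\Aut W$}
\label{sec-Aut}

\noindent
Suppose a group $A$ acts by automorphisms on a finitely generated group
$Z$.  We say that $Z$ is \emph{$A$-large} if there are finite-index
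subgroups $A'\sset A$ and $Z'\sset Z$, with $A'$ preserving $Z'$, and
homomorphisms $\rho:A'\to F$ and $f:Z'\to F$ to a free group, such that
$f(Z')$ is nonabelian and
$$
f(\phi z)=\rho(\phi)f(z)\rho(\phi)^{-1}
\qquad(\phi\in A',\ z\in Z').
$$
This property pulls back along equivariant homomorphisms with
finite-index image.  It also pushes forward along them, if the kernel
is finite.

Since $f(Z')$ has trivial centralizer in $F$, an element $\phi\in A'$
that acts as $\ad(z)$ with $z\in Z'$ has $\rho(\phi)=f(z)$.  Therefore:
\begin{itemize}
\item[$(*)$] if $Z$ is $A$-large, and $A$ induces the conjugations by
all elements of some finite-index subgroup of $Z$, then $A$ is large.
\end{itemize}
Valette's conjecture needs only the case $P=1$ of the next theorem.  We
will use the general case in section~\ref{sec-Out}.

\begin{theorem}
\label{thm-A-large}
Let $P$ be a parabolic subgroup of $W$, let $Z=C_W(P)$, and let
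$A\sset\Aut W$ be a group preserving $P$.  Then either $Z$ is
$A$-large, or $Z$ has an abelian subgroup of finite index that is fixed
pointwise by a finite-index subgroup of $A$.
\end{theorem}

\begin{corollary}
\label{cor-Valette}
If $W$ is not virtually abelian, then every subgroup of $\Aut W$
containing $\Inn W$ is large.  If $W$ is infinite, then a finite-index
subgroup of $\Aut W$ maps onto an infinite Coxeter group, and $\Aut W$
does not have property {\rm(T)}.
\end{corollary}

\begin{proof}
The first claim follows from the theorem and $(*)$.  A large group
virtually maps onto the infinite dihedral group.  If $W$ is infinite
and virtually abelian then it has an irreducible affine factor $W_J$,
which $\Aut^0W$ preserves.  Either $J$ is a clique or $W_J$ is infinite
dihedral, so $\Out W_J$ is finite.  Hence a finite-index subgroup of
$\Aut W$ maps onto $\Inn W_J\cong W_J$.  In both cases $\Aut W$
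virtually maps onto $\Z$, so it does not have property (T).
\end{proof}

The proof of the theorem uses two sources of $A$-largeness, namely free
products and invariant trees.

\begin{lemma}
\label{lem-free-product}
Let $B=B_1*\cdots*B_m$, where $m\geq2$ and the factors are nontrivial,
finitely generated and residually finite.  Suppose $A$ acts on $B$,
permuting the conjugacy classes of the factors.  Then $B$ is $A$-large
unless it is infinite dihedral.
\end{lemma}

\begin{proof}
We may suppose $A$ preserves each of these classes.  If some factor,
say $B_1$, has order at least $3$, then choose finite quotients
$\bar B_1$ and $\bar B_2$ by characteristic subgroups, of orders at
least $3$ and $2$.  The kernel of $B\to\bar B_1*\bar B_2$ is
$A$-invariant.  The target is virtually a nonabelian free group and has
finite outer automorphism group, so it is $A$-large.

Otherwise $m\geq3$ and all factors have order $2$.  Kill all but three
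of them and pass to the subgroup of words of even length.  This reduces
us to showing that $F_2$ is $\Aut F_2$-large.  The braid group on four
strands has a normal subgroup $F_2$ containing $\sigma_1\sigma_3^{-1}$.
By Dyer--Formanek--Grossman \cite{DFG}, its action on this subgroup
identifies the braid group modulo its center with a subgroup of
index~$2$ in $\Aut F_2$.  Let $A'$ be the image of the pure braid
group.  Forgetting the last strand gives a surjection $\rho$ from $A'$
to the pure three-strand braid group modulo its center, which is free
of rank~$2$.  Put $f(z)=\rho(\ad z)$ whenever $\ad z\in A'$.  The image
of $f$ is normal, and is nontrivial because $\sigma_1^2\sigma_3^{-2}$
maps to $\sigma_1^2$.  So it is nonabelian.
\end{proof}

The next lemma is an equivariant form of a familiar way to produce free
quotients; compare Lubotzky \cite{Lubotzky}.

\begin{lemma}
\label{lem-tree}
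Suppose $W$ acts on a tree $\mathcal T$, with finite quotient and
profinitely closed edge stabilizers.  Suppose $A\sset\Aut W$ also acts
on $\mathcal T$, with $\phi(wx)=\phi(w)\phi(x)$.  Let $Z\sset W$ be a
finitely generated $A$-invariant subgroup, containing hyperbolic
elements $z,z'$ whose axes share at most one vertex.  Then $Z$ is
$A$-large.
\end{lemma}

\begin{proof}
Let $\Theta$ be the smallest subtree containing both axes.  Up to the
action of $W$, it contains only finitely many pairs $e\neq e'$ of
adjacent edges.  For each pair, $\{w:we=e'\}$ is closed and omits $1$.
So there is a characteristic subgroup $W'$ of finite index in $W$ such
that $\Theta\to\mathcal T/W'$ is locally injective.

Let $R$ be the subgroup generated by the vertex stabilizers in $W'$.
Then $\mathcal T/R$ is a tree, the universal cover of the finite graph
$\mathcal T/W'$, and the deck group $F=W'/R$ is free.  The tree $\Theta$
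embeds in $\mathcal T/R$.  So powers of $z$ and $z'$ lying in $W'$
translate distinct lines in $\mathcal T/R$, and the natural map
$f:Z\cap W'\to F$ has nonabelian image.  A finite-index subgroup $A'$ of
$A$ acts trivially on $\mathcal T/W'$, hence by deck transformations on
$\mathcal T/R$.  This defines $\rho$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-A-large}]
We use induction on $|S|$, and pass to finite-index subgroups of $A$ as
convenient.  In particular we suppose $A\sset\Aut^0W$ and $P=W_J$.  If
$W$ is reducible then $Z$ is a product of centralizers in the factors,
and induction applies.  If $Q=J^\infty$ is nonempty then induction
applies to $W_{J-Q}\sset W_{Q^\perp}$.  So suppose $W$ is irreducible
and $P$ is finite.  Induction also applies whenever $Z$ and $P$ lie in
a proper $A$-invariant parabolic subgroup.  If $Z$ is virtually cyclic
then the second alternative holds, so we suppose it is not.

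If $\Gamma$ is complete then $A$ consists of inner automorphisms, so it
lies virtually in $\ad(Z)$.  The theorem then follows from
theorem~\ref{thm-quoted}(2).

Otherwise let $C$ be a separating set of least cardinality, and take
$T$ from lemma~\ref{lem-JSJ}.  Each $S_e$ separates $\Gamma$, so by
comparing ranks we see that every edge stabilizer is a conjugate of
$W_C$.  By theorem~\ref{thm-free-product}(2) we may suppose $A$ permutes
these conjugates, and hence the blocks.  If $Z$ fixes a vertex of $T$
then so does $ZP$.  In this case induction applies to the intersection
of the blocks containing $ZP$.

So suppose $Z$ fixes no vertex.  Being finitely generated, it has a
unique minimal subtree $T_Z$.  The pointwise stabilizer $E$ of $T_Z$ in
$W$ is a proper parabolic subgroup.  It is the largest subgroup that is
normalized by $Z$ and lies in a block.  So it contains $P$ and is
$A$-invariant.  If $E$ is infinite, consider the normalizer of the
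product of its infinite irreducible factors.  This is $A$-invariant and
contains $ZP$.  By theorem~\ref{thm-normalizers}(3) it is parabolic, and
proper because $W$ is irreducible.  So induction applies, and we may
suppose $E$ is finite.

Suppose all edges of $T_Z$ have the same stabilizer.  Then $E$ is a
conjugate of $W_C$, and $C_W(E)\sset Z\sset N_W(E)$.  So the image of
$Z$ in $N_W(E)/E$ has finite index.  By
theorem~\ref{thm-free-product}(3) this quotient is a free product, and
$A$ permutes the conjugacy classes of its factors.  At least two
factors are nontrivial, since $Z$ fixes no vertex.  Now
lemma~\ref{lem-free-product} shows that $Z$ is $A$-large.

In the remaining case, two adjacent edges of $T_Z$ have different
stabilizers.  The tree $T_Z$ is not a line, since $E$ is finite and $Z$
is not virtually cyclic.  Nor does $Z$ fix an end.  If it did, then its
elements that fix some ray to that end would form a normal subgroup
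$Z_0$ with cyclic quotient.  The pointwise stabilizers in $W$ of
successive subrays form an increasing sequence of parabolic subgroups,
which must stabilize.  So $Z_0$ would fix a vertex and lie in $E$,
making $Z$ virtually cyclic.  Thus $Z$ acts irreducibly on $T_Z$.  It
follows that some $z\in Z$ has an axis containing our two edges
\cite[Lemma~4.3]{Paulin}, and that some $Z$-conjugate $z'$ of $z$ has an
axis disjoint from that of $z$.

Let $\mathcal T$ be the bipartite graph whose vertices are the blocks
and the conjugates of $W_C$, with edges given by inclusion.  This is a
tree of cylinders in the sense of \cite{GL-cyl}.  Indeed the fixed
trees of the conjugates of $W_C$ partition the edges of $T$, and
replacing each by the cone on its vertex set turns $T$ into
$\mathcal T$.  Both $W$ and $A$ act on it, and $\mathcal T/W$ is finite
by theorem~\ref{thm-free-product}(3).  An edge stabilizer is the
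intersection of a parabolic subgroup with the normalizer of another, so
is closed.  The axis of $z$ in $T$ passes periodically from one fixed
tree to another, so it gives an axis in $\mathcal T$, and similarly for
$z'$.  These two axes have no block in common, so they share at most
one vertex.  Lemma~\ref{lem-tree} finishes the proof.
\end{proof}

\section{Automorphisms that preserve frames}
\label{sec-frames}

\noindent
To control $\Out W$ we must show that the minimal separators detect all
but finitely many outer automorphisms.  The \emph{frame} of a minimal
separator $C$ is the tuple consisting of the subgroup $W_C$, the
subgroups $W_{X_\Omega}$ for the full components $\Omega$, and the caps
of $C$.  A conjugate of a frame means its image under a single inner
automorphism.  In this section $A$ is the group of those
$\phi\in\Aut^0W$ that send every frame to a conjugate of itself.

\begin{theorem}
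\label{thm-frames}
The group $A/\Inn W$ is finite.
\end{theorem}

The idea is that a complicated automorphism stretches the mirrors of
some separating set of generators along a long gallery.  They can sit
in only finitely many ways relative to a chamber near them, just as the
tiles of a mirror in \cite{Allcock} have finitely many types.  So their
centralizer is infinite, and the next lemma gives a contradiction.

\begin{lemma}
\label{lem-finite-centralizer}
Suppose $\phi\in A$, that $\Omega\sset S$ is nonempty and connected,
and that $v\notin\Omega$ is a cap of $C=\partial\Omega$.  Let
$\mathcal R$ be a set of mirrors, each separating the mirror of
$\phi(v)$ from the mirrors of all $\phi(x)$ with $x\in\Omega$.  Then
$\phi(W_C)$ has finite centralizer in the parabolic closure of
$\mathcal R$.
\end{lemma}

\begin{proof}
Both $\Omega$ and the component containing $v$ are full components of
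$\Gamma-C$, so $C$ is a minimal separator.  After composing with an
inner automorphism we may suppose $\phi$ fixes its frame.  If $\Omega$
contains a cap $v'$ of $C$, then the chamber $1$ borders the mirrors of
both $\phi(v)=v$ and $\phi(v')=v'$, so $\mathcal R$ is empty.

Otherwise put $X=X_\Omega$ and choose $x\in X\cap\Omega$.  The
reflection $\phi(x)$ lies in $W_X$, so some $g\in W_X$ borders its
mirror.  Every member of $\mathcal R$ separates $1$ from $g$, so is a
mirror of $W_X$.  Since $X$ contains no cap of $C$,
theorem~\ref{thm-normalizers}(2) shows that the centralizer of $W_C$ in
$W_X$ is the center of $W_C$.  This is finite.
\end{proof}

\begin{lemma}
\label{lem-crossing}
Let $M\sset S$ and let $r$ be a reflection not in $W_M$.  Then
$C_{W_M}(r)$ is parabolic.  If all members of a chain of mirrors of
$W_M$ meet the mirror of $r$, then all but at most $c_1$ of their
reflections commute with $r$.  Here $c_1$ depends only on $(W,S)$.
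\end{lemma}

\begin{proof}
We use the geometric representation, with unit roots and simple roots
$\alpha_s$.  Let $\beta$ be the positive root of $r$.  Its $W_M$-orbit
consists of positive roots.  After conjugating by $W_M$ we may suppose
$\beta$ has least depth in this orbit, so that $\beta\cdot\alpha_s\leq0$
for all $s\in M$.  Then $-\beta$ defines a point of the closed
fundamental chamber in the Tits cone of $W_M$.  An element of $W_M$
commuting with $r$ fixes $\beta$ and hence this point.  So $C_{W_M}(r)$
is generated by those $s\in M$ with $\beta\cdot\alpha_s=0$.

Choose roots for the chain whose half-spaces are nested, so that their
mutual inner products are at least $1$.  Their inner products with
$\beta$ lie in a finite set depending only on $(W,S)$, because finite
dihedral subgroups of $W$ have bounded order.  It suffices to show that
no nonzero value occurs twice.

Suppose $\beta\cdot\delta_0=\beta\cdot\delta_1\neq0$ for two of these
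roots.  Negating both if necessary, we take this value to be positive.
Put $b=\delta_0\cdot\delta_1\geq1$.  The mirrors of the dihedral group
generated by the two reflections form a bi-infinite chain.  Its nested
roots $\delta_i$ satisfy $\delta_{i-1}+\delta_{i+1}=2b\delta_i$, and this
recurrence gives $\beta\cdot\delta_i>0$ for all $i\in\Z$.  So every
$\delta_i$ is a negative root, and the chamber $1$ lies on the same side
of the whole bi-infinite chain.  This is impossible, since only
finitely many mirrors separate two chambers.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-frames}]
By a \emph{marking} we mean an element $\phi\in A$ together with a
chamber $g_K$ for each maximal clique $K$, such that $\phi=\ad(g_K)$ on
$K$.  Then $g_K$ borders the mirror of $\phi(x)$ for every $x\in K$.
Call a mirror \emph{active} if it separates two of the $g_K$.  Below,
``bounded'' means bounded independently of the marking.

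Suppose $A/\Inn W$ is infinite.  The elements $g_K^{-1}g_L$ determine
$\phi$ up to an inner automorphism, so the number of active mirrors is
unbounded.  Choose a minimal $M\sset S$ such that the number of active
mirrors of $W_M$ is unbounded.  Then $M$ is irreducible and
nonspherical.  The group $W$ acts on markings, sending $\phi$ to
$\ad(w)\phi$ and $g_K$ to $wg_K$.  So minimality also bounds the number
of active mirrors of any proper parabolic subgroup of $W_M$.  That is,
there is a constant $k$ such that for every marking,
\begin{equation}
\label{eq-fill}
\hbox{any $k$ active mirrors of $W_M$ have parabolic closure $W_M$.}
\end{equation}

Write $p_K$ for the projection of $g_K$ to $W_M$.  We fix a marking for
which the set of the $p_K$ has sufficiently large diameter, and derive
a contradiction to lemma~\ref{lem-finite-centralizer}.  We will use the
following consequence of theorem~\ref{thm-normalizers}(2): if $D\sset S$
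and $\phi(W_D)$ has infinite centralizer, then $D$ has a cap, and
therefore contains no maximal clique.

\smallskip
\emph{Case 1: $M$ is not affine of rank at least $3$.}  Take a long
minimal gallery in $W_M$ from some $p_K$ to some $p_L$.  The mirrors it
crosses are active.  Each of them defines a partition
$S=S_+\sqcup D\sqcup S_-$, according to whether the mirror of $\phi(x)$
lies on the side of $g_K$, meets it, or lies on the side of $g_L$.  No
edge of $\Gamma$ joins $S_+$ to $S_-$.

By theorem~\ref{thm-mirrors}(1) there is a constant $\ell$ such that
every subgallery of length $\ell$ crosses a chain of $k+c_1+2c_0+2$
mirrors that all define the same partition.  Cut the gallery into
pieces of length $\ell$, ignoring any remainder, and choose such a
chain in each.  Let $S_+\sqcup D\sqcup S_-$ be the partition that occurs
most often.  Consider a piece in which it occurs, with first chamber
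$w$, and let $x\in D$.

If $\phi(x)\notin W_M$, then by lemma~\ref{lem-crossing} and
\eqref{eq-fill} it centralizes $W_M$.

If $\phi(x)\in W_M$, we claim that $w^{-1}\phi(x)w$ lies in a finite set
independent of the marking and the piece.  We work in $(W_M,M)$.  By
theorem~\ref{thm-mirrors}(2) it suffices to bound the number of mirrors
separating $w$ from the mirror of $\phi(x)$.  At most $\ell$ of these are
crossed by our piece.  Each of the others meets every member of our
chain, since that member meets both the piece and the mirror of
$\phi(x)$.  If there were too many, then they would contain a chain of
$2c_0+2$ mirrors and the grid lemma would apply.  By \eqref{eq-fill},
$W_M$ would either have nontrivial center, or be affine and have two
distinct mirrors that meet.  Both are impossible, proving the claim.

So for many of the chambers $w$, the elements $w^{-1}\phi(x)w$ are the
same, simultaneously for all $x\in D$.  If $w,w'$ are two such chambers
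then $w'w^{-1}$ centralizes $\phi(W_D)$.  Finite subgroups of $W$ have
bounded order, so if the gallery is long enough then $\phi(W_D)$ has
infinite centralizer in $W_M$.

Therefore $D$ has a cap $v$ and contains neither $K$ nor $L$.  Since
$K-D\sset S_+$ and $L-D\sset S_-$, both $S_+$ and $S_-$ are nonempty.
Say $v\in S_-$, and let $\Omega$ be a component of $S_+$.  Then
$\partial\Omega\sset D$, so $v$ is a cap of $\partial\Omega$.  Any one of
our chains with this partition has parabolic closure $W_M$, and taking
it as $\mathcal R$ contradicts lemma~\ref{lem-finite-centralizer}.

\smallskip
\emph{Case 2: $M$ is affine of rank at least $3$.}  We regard the
chambers of $W_M$ as alcoves in Euclidean space.  Proper parabolic
subgroups of $W_M$ are finite, so any two parallel mirrors have
parabolic closure $W_M$.  Let $I$ be the set of $x\in S$ with
$\phi(x)\in W_M$, and $O$ the set of those for which $\phi(x)$
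centralizes $W_M$.  As $M$ is a clique, $\phi^{-1}(W_M)$ is conjugate to
$W_M$.  So $W_I$ is finite or conjugate to $W_M$, and $I$ is a clique.

Call a mirror of $W_M$ \emph{good} if it misses the mirror of $\phi(x)$
for every $x\notin I\cup O$.  For such $x$ the group $C_{W_M}(\phi(x))$
is finite.  Applying lemma~\ref{lem-crossing} to each parallel class
shows that all but boundedly many mirrors of $W_M$ are good.  Let
$\Omega$ be a component of $\Gamma-(I\cup O)$.  The mirrors of the
$\phi(x)$ with $x\in\Omega$ have connected union.  So they all lie on
one side of any good mirror, together with every $g_K$ for which $K$
meets $\Omega$.  The corresponding $p_K$ thus form a set of bounded
diameter.  Let $q_\Omega$ be one of them.

Suppose first that $\phi(W_I)$ has infinite centralizer in $W_M$.  Then
so does $\phi(W_{I\cup O})$.  So $I\cup O$ has a cap $v$, lying in some
component $\Omega'$, and every maximal clique meets some component.
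Hence some $q_\Omega$ is far from $q_{\Omega'}$, and two parallel good
mirrors separate them.  Since $\partial\Omega\sset I\cup O$, these two
mirrors contradict lemma~\ref{lem-finite-centralizer}.

Now suppose $\phi(W_I)$ has finite centralizer in $W_M$.  If a set of
reflections of $W_M$ has finite centralizer, then their normals span
the Euclidean space, or else some translation would commute with them.
So the points within a bounded distance of all their mirrors form a set
of bounded diameter.  Let $p=p_K$ for some maximal clique $K\supseteq I$.
It borders the mirrors of all elements of $\phi(I)$.  Any maximal clique
$L\sset I\cup O$ contains $I$, so $p_L$ is at bounded distance from $p$.
Therefore some $q_\Omega$ is far from $p$, and hence far from the mirror
of $\phi(v)$ for some $v\in I$.

Put $C=\partial\Omega\sset I\cup O$.  Each $y\in C\cap I$ lies in a
maximal clique meeting $\Omega$, so the mirror of $\phi(y)$ passes within
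bounded distance of $q_\Omega$, as well as of $p$.  It follows that
$v\notin C$, and that $\phi(W_{C\cap I})$, hence also $\phi(W_C)$, has
infinite centralizer in $W_M$.  The mirrors of $\phi(C\cap I)$ are walls
of the alcove $p$, so there are at most $|M|-2$ of them.  Therefore
$(C\cap I)\cup\{v\}$ is spherical.  It commutes with $C\cap O$, so $v$ is
a cap of $C$.  Two good mirrors parallel to that of $\phi(v)$ lie between
it and $q_\Omega$, and they contradict
lemma~\ref{lem-finite-centralizer}.
\end{proof}

\section{The dichotomy for $\Out W$}
\label{sec-Out}

\noindent
For a minimal separator $C$ we keep the notation of
theorem~\ref{thm-free-product}.  Write $\hat B_j$ for the free product
of the $B_i$ with $i\neq j$.  It is both a subgroup of $N/W_C$ and the
quotient of $N/W_C$ by the normal closure of $B_j$.

\begin{theorem}
\label{thm-Out}
\leavevmode
\begin{enumerate}
\item Suppose that for some minimal separator, either some $\hat B_j$
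is not virtually abelian, or $n=3$ and $B_1,B_2,B_3$ all have order~$2$.
Then $\Out W$ is large.
\item In all other cases $\Out W$ is finitely generated and virtually
abelian.
\item $\Out W$ is finite if and only if all the $\hat B_j$ are finite,
for every minimal separator.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\Out W$ is infinite then it virtually maps onto $\Z$.  So $\Out W$
has property {\rm(T)} only when it is finite.\qed
\end{corollary}

The automorphisms we need are the usual twists of an amalgam.  Fix $j$,
and suppose $c$ centralizes $W_C$ and lies in the subgroup generated by
the $N\cap P_i$ with $i\neq j$.  By theorem~\ref{thm-free-product}(3)
there is an automorphism $\theta_{j,c}$ of $W$ that is the identity on
$U_j$ and is $\ad(c)$ on the other $U_i$.  The map
$c\mapsto\theta_{j,c}$ is a homomorphism.  By
theorem~\ref{thm-normalizers}(1), the elements $c$ represent a
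finite-index subgroup of $\hat B_j$.

\begin{proof}[Proof of theorem~\ref{thm-Out}]
Given $C$, let $H$ be the group of automorphisms of $W$ that preserve
$W_C$ and the $N$-conjugacy class of each $P_i$.  Let $H_j$ be the
stabilizer of $P_j$ in $H$.  By theorem~\ref{thm-free-product}, the
groups $H$ and $H_j$ have the same image $G$ in $\Out W$, and it has
finite index.

(1) The group $H_j$ acts on the quotient $\hat B_j$ of $N/W_C$.  Since
$P_j$ is its own normalizer, the inner automorphisms in $H_j$ come from
$N\cap P_j$, and act trivially.  So $G$ acts on $\hat B_j$, and the
class of $\theta_{j,c}$ acts as conjugation by $c$.

Suppose $\hat B_j$ is not virtually abelian.  By $(*)$ it suffices to
show that it is $G$-large.  If it has at least two nontrivial factors
then this is lemma~\ref{lem-free-product}.  Otherwise $\hat B_j=B_i$ for
some $i$.  Any $\phi\in H_j$ can be written $\ad(g)\psi$, where $g\in N$
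and $\psi\in H_i$.  On the quotient $B_i$, the map $\ad(g)$ acts as
conjugation by an element of $N\cap P_i$.  So $\phi$ acts on $B_i$ in
the same way as some automorphism of the Coxeter group $P_i$ that
preserves $W_C$.  Now apply theorem~\ref{thm-A-large} to
$W_C\sset P_i$, and push forward along $C_{P_i}(W_C)\to B_i$.

Suppose instead that $n=3$ and $B_i=\langle b_i\rangle$ has order $2$
for each $i$.  The words of even length in $N/W_C$ form a free group on
$u=b_1b_2$ and $u'=b_2b_3$.  Inner automorphisms of $N/W_C$ act by $\pm1$
on its abelianization, so we obtain a map $G\to\mathrm{PGL}_2(\Z)$.  If
$c$ represents $u^m$ with $m\neq0$, then $\theta_{3,c}$ acts on the
abelianization by $u\mapsto u$ and $u'\mapsto u'+2mu$.  Similarly some
$\theta_{1,c}$ acts as a nontrivial transvection fixing $u'$.  So the
image of $G$ is a subgroup of a virtually free group and is not
virtually cyclic.  Hence $G$ is large.

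(2) Fix a minimal separator $C$.  Since the hypothesis of (1) fails,
one of the following holds:
\begin{itemize}
\item[(a)] some $B_j$ is trivial, and $N/W_C=\hat B_j$ is virtually
abelian;
\item[(b)] $n=2$, and $B_1$ and $B_2$ are nontrivial and virtually
abelian.
\end{itemize}
In case (a) put $H'=H\cap\Aut^0W$.  In case (b) put
$H'=H_1\cap H_2\cap\Aut^0W$.  Then the image of $H'$ in $\Out W$ has
finite index.  To see this in case (b), let $\phi\in H_1$ and write
$\phi(P_2)=gP_2g^{-1}$ with $g\in N$.  Since $B_1$ and $gB_2g^{-1}$
generate $B_1*B_2$, we have $g\in(N\cap P_1)(N\cap P_2)$.  So after
composition with an inner automorphism, $\phi$ lies in $H_1\cap H_2$.

We claim that a finite-index subgroup of $H'$ has a homomorphism to a
finitely generated abelian group, whose kernel fixes the frame of $C$.
It suffices to treat one entry $y$ of the frame at a time.  In case (a)
put $P=W$.  In case (b) the $W_{X_\Omega}$ are $P_1$ and $P_2$, so we
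need only consider a cap $y$.  By theorem~\ref{thm-free-product}(1) it
lies in one of these two groups, which we call $P$.  In either case $H'$
preserves $P$, and $C_P(W_C)$ is virtually abelian.  By
theorem~\ref{thm-A-large} there is a free abelian subgroup $\Lambda$ of
finite index in $C_P(W_C)$ that is fixed pointwise by a finite-index
subgroup of $H'$.

The $H'$-orbit of $y$ meets only finitely many $\Lambda$-conjugacy
classes.  If $y$ is a block, this holds because $W_C\Lambda$ has finite
index in $N$.  If $y$ is a cap, put $Q=C^\infty$.  For $\phi\in H'$, the
tuple $(\phi(C-Q),\phi(y))$ generates a finite subgroup of the Coxeter
group $P\cap W_{Q^\perp}$.  So these tuples fall into finitely many
conjugacy classes of that group.  Also, $\phi$ has only finitely many
possible restrictions to the finite group $W_{C-Q}$.  So the $\phi(y)$
fall into finitely many classes under the centralizer of $W_{C-Q}$ in
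$P\cap W_{Q^\perp}$, which is $C_P(W_C)$.

Therefore, for all $\phi$ in a finite-index subgroup of $H'$, we have
$\phi|_\Lambda=1$ and $\phi(y)=\lambda_\phi y\lambda_\phi^{-1}$ for some
$\lambda_\phi\in\Lambda$.  Then $\phi\mapsto\lambda_\phi$ is a
homomorphism to the quotient of $\Lambda$ by the stabilizer of $y$, and
its kernel fixes $y$.  This proves the claim.

Now pass to $\Out W$ and intersect over the finitely many $C$.  We
obtain a finite-index subgroup of $\Out W$, and a homomorphism from it
to a finitely generated abelian group, whose kernel is finite by
theorem~\ref{thm-frames}.  Such a group is finitely generated and
virtually abelian.

(3) If all the $\hat B_j$ are finite then the proof of (2) applies, with
every $\Lambda$ trivial.  So $\Out W$ is finite.  For the converse,
suppose $\theta_{j,c}=\ad(g)$ and choose $i\neq j$.  Then $g$ centralizes
$P_j$ and $c^{-1}g$ centralizes $P_i$.  Blocks are their own normalizers
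and have finite centers, so there are only finitely many such $c$.  If
$\hat B_j$ is infinite, then the twists therefore represent infinitely
many elements of $\Out W$.
\end{proof}

\section{Examples}
\label{sec-examples}

\noindent
Theorem~\ref{thm-Out} is easiest to use when the separators that matter
are single vertices, because then the $B_i$ come from reflection
centralizers.

For a first family, take $n\geq2$ Coxeter groups $W_1,\dots,W_n$ of rank
at least $2$, with no label $\infty$.  Choose a generator in each, and
let $W$ be the amalgam that identifies these to a single generator $s$.
Then $\Gamma$ consists of $n$ cliques sharing the vertex $s$.  The only
minimal separator is $\{s\}$, the blocks are the conjugates of the
$W_i$, and $B_i=C_{W_i}(s)/\langle s\rangle$.  By \cite[\S4]{Allcock},
the types $A_2$, $A_3$, $E_8$ and $\tilde D_6$ contribute the factors
$1$, $\Z/2$, $W(E_7)$ and $W(\tilde A_1\tilde D_4)$.  This gives the
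following table.
$$
\begin{array}{lll}
W_1,\dots,W_n & C_W(s)/\langle s\rangle & \Out W\\
\hline
A_2,A_2,A_2 & 1*1*1 & \hbox{finite}\\
A_3,A_3,A_2 & \Z/2*\Z/2*1 & \hbox{infinite, virtually abelian}\\
A_3,A_3,A_3 & \Z/2*\Z/2*\Z/2 & \hbox{large}\\
E_8,E_8 & W(E_7)*W(E_7) & \hbox{finite}\\
E_8,E_8,A_2 & W(E_7)*W(E_7)*1 & \hbox{large}\\
\tilde D_6,A_2 & W(\tilde A_1\tilde D_4)*1 &
\hbox{infinite, virtually abelian}
\end{array}
$$
The fourth and fifth lines show the effect of a trivial factor.  In
every line all reflections are conjugate, so killing any generator
kills $W$.  Even so, $\Aut W$ is large by corollary~\ref{cor-Valette}.

When all finite labels are odd, the answer depends only on the graph
$\Gamma$.

\begin{theorem}
Suppose $\Gamma$ is connected and $st$ has odd order whenever $s,t$ are
adjacent.  Let $\Gamma_1,\dots,\Gamma_n$ be the maximal connected
subgraphs of $\Gamma$ having no cut vertex.  Let $b$ be the sum of their
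first Betti numbers, with one smallest term omitted.  Then $\Out W$ is
finite if $b=0$, infinite and virtually abelian if $b=1$, and large if
$b\geq2$.
\end{theorem}

\begin{proof}
No two generators commute, so a set with two or more elements has no
cap.  By theorem~\ref{thm-normalizers}(2), all the $B_i$ of such a
separator are trivial.  So only cut vertices matter, and if there are
none then $b=0$ and $\Out W$ is finite.

Let $C=\{s\}$ be a cut vertex.  All generators are conjugate to $s$, so
the blocks are the conjugates of the subgroups generated by the
$\Gamma_i$.  Every edge of $T$ has a translate in $T^C$, so each
$\Gamma_i$ contributes exactly one factor $B_i$.  There are no even
labels, so Brink's theorem in the form given in \cite[\S2]{Allcock} says
that $B_i$ is the free group $\pi_1(\Gamma_i)$.  The $\hat B_j$ are
therefore free, and $b$ is the largest of their ranks.  Now apply
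theorem~\ref{thm-Out}.
\end{proof}

For instance, two cycles with one common vertex give an infinite,
virtually abelian $\Out W$.  Attaching a single pendant edge anywhere
makes it large.

\begin{thebibliography}{99}

\bibitem{AMN} D. Alekseevski, P. Michor and Yu. Neretin, Rolling of
Coxeter polyhedra along mirrors, in \emph{Geometric methods in
physics}, Birkh\"auser, 2013.

\bibitem{Allcock} D. Allcock, Reflection centralizers in Coxeter
groups, \emph{Transform. Groups} {\bf18} (2013) 599--613.

\bibitem{Brink} B. Brink, On centralizers of reflections in Coxeter
groups, \emph{Bull. London Math. Soc.} {\bf28} (1996) 465--470.

\bibitem{BH-automatic} B. Brink and R. Howlett, A finiteness property
and an automatic structure for Coxeter groups, \emph{Math. Ann.}
{\bf296} (1993) 179--190.

\bibitem{BH-normalizers} B. Brink and R. Howlett, Normalizers of
parabolic subgroups in Coxeter groups, \emph{Invent. Math.} {\bf136}
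(1999) 323--351.

\bibitem{CM} P.-E. Caprace and T. Marquis, Open subgroups of locally
compact Kac--Moody groups, \emph{Math. Z.} {\bf274} (2013) 291--313.

\bibitem{Davis} M. Davis, \emph{The geometry and topology of Coxeter
groups}, Princeton Univ. Press, 2008.

\bibitem{Deodhar} V. Deodhar, On the root system of a Coxeter group,
\emph{Comm. Algebra} {\bf10} (1982) 611--630.

\bibitem{DFG} J. Dyer, E. Formanek and E. Grossman, On the linearity of
automorphism groups of free groups, \emph{Arch. Math.} {\bf38} (1982)
404--409.

\bibitem{Fioravanti} E. Fioravanti, The Twist Conjecture and the
Isomorphism Problem for Coxeter groups, arXiv:2608.28348.

\bibitem{Fu} X. Fu, The dominance hierarchy in root systems of Coxeter
groups, \emph{J. Algebra} {\bf366} (2012) 187--204.

\bibitem{GV} A. Genevois and O. Varghese, Conjugating automorphisms of
graph products: Kazhdan's property (T) and SQ-universality,
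\emph{Bull. Aust. Math. Soc.} {\bf101} (2020).

\bibitem{GL-cyl} V. Guirardel and G. Levitt, Trees of cylinders and
canonical splittings, \emph{Geom. Topol.} {\bf15} (2011) 977--1012.

\bibitem{GL-JSJ} V. Guirardel and G. Levitt, \emph{JSJ decompositions
of groups}, Ast\'erisque {\bf395} (2017).

\bibitem{KKN} M. Kaluba, D. Kielak and P. Nowak, On property (T) for
$\Aut(F_n)$ and $\mathrm{SL}_n(\Z)$, \emph{Ann. of Math.} {\bf193}
(2021) 539--562.

\bibitem{Krammer} D. Krammer, The conjugacy problem for Coxeter groups,
\emph{Groups Geom. Dyn.} {\bf3} (2009) 71--171.

\bibitem{Lubotzky} A. Lubotzky, Free quotients and the first Betti
number of some hyperbolic manifolds, \emph{Transform. Groups} {\bf1}
(1996) 71--82.

\bibitem{MV} G. Margulis and E. Vinberg, Some linear groups virtually
having a free quotient, \emph{J. Lie Theory} {\bf10} (2000) 171--180.

\bibitem{MT} M. Mihalik and S. Tschantz, Visual decompositions of
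Coxeter groups, \emph{Groups Geom. Dyn.} {\bf3} (2009) 173--198.

\bibitem{NR} G. Niblo and L. Reeves, Coxeter groups act on CAT(0) cube
complexes, \emph{J. Group Theory} {\bf6} (2003) 399--413.

\bibitem{NV} G. Noskov and E. Vinberg, Strong Tits alternative for
subgroups of Coxeter groups, \emph{J. Lie Theory} {\bf12} (2002)
259--264.

\bibitem{Paulin} F. Paulin, The Gromov topology on $\mathbb R$-trees,
\emph{Topology Appl.} {\bf32} (1989) 197--221.

\bibitem{SS} A. Sale and T. Susse, Outer automorphism groups of
right-angled Coxeter groups are either large or virtually abelian,
\emph{Trans. Amer. Math. Soc.} {\bf372} (2019) 7785--7803.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Varghese} O. Varghese, Coxeter quotients of the automorphism
group of a Coxeter group, arXiv:2003.04111.

\end{thebibliography}
\end{document}
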